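# Splitting at infinity under nonnegative Ricci curvature and slow volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every limit at infinity of an open manifold with Ric ≥ 0 and linear volume growth splits off a line. No noncollapsing is assumed, so this answers a question of X. Zhu. The conclusion persists for volume growth $r^{1+\delta(n)}$, and for noncollapsed manifolds it persists for volume growth $o(r^2/\log r)$. Examples show that $\delta(n)$ must tend to $0$ and that the exponent $2$ is optimal. The main tool is a diameter estimate, which improves Sormani's bound $o(r)$ under linear volume growth to the optimal bound $\exp(o(\sqrt{\log r}))$.

## 1. Introduction

Throughout, $M^n$ is complete, connected and noncompact, with $n\ge2$ and $\mathrm{Ric}\ge0$. Fix $o\in M$ and write
$$r=d(o,\cdot),\qquad V(x,s)=\operatorname{vol}B_s(x),\qquad V(s)=V(o,s),\qquad S_t=\{r=t\}.$$
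Diameters are extrinsic. A *limit at infinity* is a pointed Gromov–Hausdorff limit of $(M,p_i)$ with $r(p_i)\to\infty$. A space *splits* if it is isometric to some $\mathbb R\times Z$. We call $M$ *noncollapsed* if $\inf_xV(x,1)>0$.

### Previous results

Suppose $V(t)=O(t)$.

- Sormani [So1, So2] proved that either $M$ splits or $\operatorname{diam}S_t=o(t)$, and gave an example with logarithmic diameter growth. X.-T. Huang [H] extended her theorem to RCD spaces.
- Zhou and J. Zhu [ZZ, Remark 2.1] showed that $\mathcal A=\lim V(t)/t$ exists.
- X. Zhu [Z, Theorem 1.2] proved that if $M$ is also noncollapsed, then every limit at infinity is $\mathbb R\times Z$ with $Z$ compact, and all these $Z$ have the same volume. He asked whether the splitting holds without noncollapsing [Z, Question 1.5].

Later work treats uniqueness of these limits in the Ricci-flat case [YZ], and fundamental groups and covering spaces under slow volume growth [NPZ1, NPZ2, HH]. To my knowledge, neither hypothesis of Zhu's splitting theorem had been relaxed, and no rate was known in Sormani's theorem.

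### New results

**Theorem A.** *If $V(t)=O(t)$, then every limit at infinity of $M$ splits. If $M$ itself does not split, then moreover:*

1. $\operatorname{diam}S_t\le\exp\big(o(\sqrt{\log t})\big)$.
2. *If $r(p_i)\to\infty$ and $(M,p_i)\to\mathbb R\times Z$, then $Z$ is compact if and only if $\inf_iV(p_i,1)>0$. In that case $\mathcal H^{n-1}(Z)=\mathcal A$.*

**Theorem B.** *There are $\delta_n,C_n>0$ with the following property. If*
$$\alpha:=\limsup_{t\to\infty}\frac{\log V(t)}{\log t}-1<\delta_n,$$
*then every limit at infinity splits. Moreover, either $M$ is the product of $\mathbb R$ and a compact manifold, or*
$$\limsup_{t\to\infty}\frac{\log\operatorname{diam}S_t}{\log t}\le C_n\sqrt\alpha<\frac1n .$$

**Theorem C.** *If $M$ is noncollapsed and $V(t)=o(t^2/\log t)$, then every limit at infinity splits. Moreover, either $M$ is the product of $\mathbb R$ and a compact manifold, or $\operatorname{diam}S_t=o(t)$.*

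**Theorem D (sharpness).** *There are manifolds $M^n$ with $\mathrm{Ric}\ge0$ of each of the following kinds.*

1. *Given $n\ge5$ and a positive function $\omega(t)\to0$: $M$ does not split, $V(t)=O(t)$, and $\operatorname{diam}S_t\ge\exp(\omega(t)\sqrt{\log t})$ along a sequence $t\to\infty$.*
2. *Given $n\ge5$ and $0<\alpha<1$: $M$ does not split, $V(t)\asymp t^{1+\alpha}$, and $\operatorname{diam}S_t\ge t^{\sqrt\alpha/3}$ for large $t$.*
3. *Given $n\ge5$: $M$ is noncollapsed, $V(t)\asymp t^2$, and some limit at infinity does not split.*
4. *Given $k\ge3$ and $n\ge2k+3$: $V(t)\asymp t^{1+2/k}$, and some limit at infinity does not split.*

Thus both diameter bounds have the optimal form, and necessarily $\delta_n=O(1/n)$. In Theorem C, noncollapsing cannot be dropped and the exponent $2$ is optimal. I do not know whether the logarithm there is needed.

Sublinear diameter growth implies that $\pi_1(M)$ is finitely generated [So3]. Hence Theorems B and C also answer the finite generation question in [NPZ1, Question 1.4] for small exponents, and for all subquadratic exponents when $M$ is noncollapsed.

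## 2. Standard tools

In Sections 2–5, the constants $c,C>0$ depend only on $n$ unless stated otherwise. Limit spaces carry renormalized limit measures. We write $\operatorname{avg}_B$ for the mean over $B$. Besides Bochner's formula, Buser's Poincaré inequality and the Cheng–Yau gradient estimate, we use the following facts.

**(F1)** (Bishop–Gromov, Calabi–Yau.) For $s\le R$ we have $cR/s\le V(x,R)/V(x,s)\le(R/s)^n$. Also $V'(s)/s^{n-1}$ is nonincreasing, so $V'(s)\le nV(s)/s$.

**(F2)** [CC1] Each ball $B=B_s(x)$ has a smooth *cutoff* $0\le\phi\le1$, equal to $1$ on $B$ and supported in $2B=B_{2s}(x)$, with $s|\nabla\phi|+s^2|\Delta\phi|\le C$. For $f\ge0$ and minimizing segments $[y,z]$,
$$\iint_{B\times B}\Big(\int_{[y,z]}f\Big)\,dy\,dz\le Cs\operatorname{vol}(B)\int_{2B}f .$$

**(F3)** [LY] The heat kernel satisfies
$$H_s(x,y)+\sqrt s\,|\nabla_yH_s(x,y)|\le CV(x,\sqrt s)^{-1}e^{-d(x,y)^2/(Cs)}.$$
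If $d(x,y)\le\sqrt s$, then $H_s(x,y)\ge c/V(x,\sqrt s)$.

**(F4)** [CC1, G] Limit spaces are $\mathrm{RCD}(0,n)$. A limit containing a line is $\mathbb R\times Z$ with a product measure. The line is $\mathbb R\times\{z_0\}$, and $Z$ is a point or is $\mathrm{RCD}(0,n-1)$.

A $1$-Lipschitz function $f$ on such a product with $f(\tau,z_0)=\tau$ satisfies $f(\tau,z)=\tau$. To see this, compare with $f(T,z_0)$ as $T\to\pm\infty$.

**(F5)** [CC1; CN, Lemma 1.21] Call $h$ an *$\varepsilon$-splitting function* on a ball $B$ if it is harmonic, $|\nabla h|\le2$, and $\operatorname{avg}_B\big||\nabla h|^2-1\big|\le\varepsilon$. A limit of $(M_i,x_i)$ splits if and only if, for each $L$, the balls $B_L(x_i)$ carry $o(1)$-splitting functions. If the limit splits off $\mathbb R^2$, there are two such functions with $\operatorname{avg}|\langle\nabla h^1,\nabla h^2\rangle|\to0$.

The customary Hessian condition is automatic, because Bochner's formula and a cutoff give
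$$\int_{B_s}\big(|\nabla^2h|^2+\mathrm{Ric}(\nabla h,\nabla h)\big)\le\frac C{s^2}\int_{B_{2s}}\big||\nabla h|^2-1\big|.\tag{1}$$

**(F6)** [AG] If $x$ is within distance $h$ of a minimizing segment $[y,z]$, and $d(x,y),d(x,z)\ge t\ge2h$, then
$$d(x,y)+d(x,z)-d(y,z)\le C(h^n/t)^{1/(n-1)}.$$

**(F7)** [H, Theorem 1.2] If a noncompact $\mathrm{RCD}(0,n)$ space does not split and $\mathfrak m(B_t(y))=O(t)$, then $\operatorname{diam}\partial B_t(y)=o(t)$.

**(F8)** [KL, Theorem 1.1] A noncompact $\mathrm{RCD}(0,n)$ space with a point at which every tangent cone is $\mathbb R$ is isometric to $\mathbb R$ or $[0,\infty)$.

## 3. Passing a splitting to smaller scales

For $0<\rho\le R$, set
$$q(x,s)=\frac{V(x,s)}{s^2},\qquad I(x,\rho,R)=\int_\rho^{2R}\frac{q(x,R)}{q(x,s)}\,\frac{ds}s .$$
Integrating only over $[R,2R]$ or $[\rho,2\rho]$ shows that $1+q(x,R)/q(x,\rho)\le CI(x,\rho,R)$.

**Lemma 3.1.** *If $h$ is an $\varepsilon$-splitting function on $B_{4R}(x)$ and $\varepsilon\le1$, then*
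$$\operatorname{avg}_{B_\rho(x)}\big||\nabla h|^2-1\big|\le C\sqrt\varepsilon\,I(x,\rho,R).$$

*Proof.* Let $f=|\nabla h|^2-1$, let $\phi$ be a cutoff for $B_R(x)$, and put $w=\phi f$. We have $\Delta f\ge0$ and
$$\int\phi\,\Delta f=\int f\,\Delta\phi\le\int|f\Delta\phi|\le C\varepsilon\, q(x,R).$$
Since $|\nabla f|\le4|\nabla^2h|$, (1) and Cauchy–Schwarz give $\int|\nabla\phi||\nabla f|\le C\sqrt\varepsilon\,q(x,R)$. Hence
$$\|w\|_1\le C\varepsilon V(x,R),\qquad\|\Delta w\|_1\le C\sqrt\varepsilon\,q(x,R).$$

For every $y$,
$$\operatorname{avg}_{B_\rho(x)}H_s(\cdot,y)\le C/V(x,\max\{\rho,\sqrt s\}).$$
For $s\le\rho^2$ this holds because $H_s$ has mass one. For $s\ge\rho^2$ it follows from (F3) and doubling. The heat semigroup identity $w=P_{R^2}w-\int_0^{R^2}P_s\Delta w\,ds$ now gives
$$\operatorname{avg}_{B_\rho(x)}|w|\le C\varepsilon+C\sqrt\varepsilon\,q(x,R)\Big(\frac1{q(x,\rho)}+\int_\rho^R\frac{ds}{s\,q(x,s)}\Big)\le C\sqrt\varepsilon\,I.\qquad\square$$

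**Corollary 3.2.** *Suppose $(M_i,R_i^{-1}d,x_i)$ converges to a split space, $\rho_i\le R_i$, and $I(x_i,\rho_i,R_i)$ is bounded. Then every subsequential limit of $(M_i,\rho_i^{-1}d,x_i)$ splits.*

*Proof.* This is clear along a subsequence on which $R_i/\rho_i$ is bounded. If $R_i/\rho_i\to\infty$, use (F5) and apply Lemma 3.1 at radius $L\rho_i$ for each $L\ge1$. $\square$

**Corollary 3.3.** *For each $\Lambda$ there is $\varepsilon_1(n,\Lambda)>0$ with the following property. Suppose $R_j\to\infty$, $q(o,R_j)\to0$, $I(o,1,R_j)\le\Lambda$, and each $B_{4R_j}(o)$ carries an $\varepsilon_1$-splitting function $h_j$. Then $M$ splits.*

*Proof.* A subsequence of $h_j-h_j(o)$ converges locally smoothly to a function $h$. By (1), $\nabla^2h=0$. For small $\varepsilon_1$, Lemma 3.1 shows that $h$ is nonconstant. $\square$

A related use of the subharmonicity of $|\nabla h|^2$ appears in [HH].

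## 4. The diameter estimate

Fix a ray $\gamma$ from $o$, with Busemann function $b=\lim_{T\to\infty}(T-d(\cdot,\gamma(T)))$. Define
$$a(t)=\sup_{0<s\le t}\frac{V(s)}s,\qquad D(t)=\max_{r(x)\le t}d\big(x,\gamma(r(x))\big).$$
Both functions are positive, continuous and nondecreasing; in fact $D$ is $2$-Lipschitz. We have $\operatorname{diam}S_t\le2D(t)$ and $r-D(r)\le b\le r$. By (F1),
$$V(t)/t\le a(t)\le CV(t)/t,\qquad a(2t)\le Ca(t),\qquad V'(t)\le n\,a(t).$$

We will show that, while $D(t)\ll t$, each increase of $D$ by a large fixed factor has a definite cost. Either $a$ doubles, or a Green function $u$ accumulates a definite amount of $\int|\nabla^2u|$.

### 4.1. A Green function

**Lemma 4.1.** *There is a harmonic function $u$ on $M\setminus\{o\}$ such that:*

- (a) *$\int\langle\nabla u,\nabla\zeta\rangle=-\zeta(o)$ for every compactly supported Lipschitz $\zeta$ that is constant near $o$;*
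- (b) *$u_+(t)=\max_{S_t}u$ and $u_-(t)=\min_{S_t}u$ are nondecreasing;*
- (c) *$\int_{\{s\le u\le s'\}}|\nabla u|^2\le s'-s$ whenever $s\le s'$;*
- (d) *$|\nabla u|\le C/a(r)$.*

*Proof.* Exhaust $M$ by smooth bounded domains $\Omega_j$, and let $-u_j$ be the positive Dirichlet Green function with pole $o$. Within $\Omega_j$, the function $u_j$ satisfies (a). It satisfies (b) by the maximum principle. It satisfies (c) by the coarea formula, since the flux through each regular level is one.

To prove (d), suppose $B=B_{2t}(o)\Subset\Omega_j$, and let $m$ be a median of $u_j$ on $B$. The truncation of $u_j-m$ at $\pm\lambda$ has median zero and energy at most $2\lambda$. The Poincaré inequality gives
$$\operatorname{vol}\big(B\cap\{|u_j-m|\ge\lambda\}\big)\le Ct^2/\lambda .$$
Integrating the distribution function yields $\operatorname{avg}_B|u_j-m|^{1/2}\le C(t^2/V(t))^{1/2}$.

Now let $x\in S_t$. The Li–Schoen mean value inequality [LS] for nonnegative subharmonic functions, with exponent $1/2$, gives
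$$\sup_{B_{t/8}(x)}|u_j-m|\le C\Big(\operatorname{avg}_{B_{t/2}(x)}|u_j-m|^{1/2}\Big)^2\le \frac{Ct^2}{V(t)}.$$
The gradient estimate gives (d) for $u_j$. After adding constants, a subsequence converges locally smoothly on $M\setminus\{o\}$. All four properties pass to the limit; for (c), enlarge the interval slightly and use Fatou's lemma. $\square$

**Lemma 4.2.** *If $0<s<t$ and $a(t)\le2a(s)$, then*
$$\int_{\{s\le r\le t\}}b^+|\nabla^2u|^2\le C/a(s).$$

*Proof.* The function $b^+=\max(b,0)$ is $1$-Lipschitz and subharmonic, and $b^+\le r$. So $\mu=\Delta b^+$ is a nonnegative measure. Let $\phi_\rho$ be a cutoff for $B_\rho(o)$, and put $\chi=\phi_t(1-\phi_{s/2})$. Then
$$\int\chi\,d\mu\le\int\phi_t\,d\mu\le\int|\nabla\phi_t|\le Ca(s).$$
The derivatives of $\chi$ are supported in $\{s/2\le r\le s\}\cup\{t\le r\le2t\}$. Hence
$$\int\big(2|\nabla\chi|+b^+|\Delta\chi|\big)\le Ca(s).$$
On the support of $\chi$ we have $|\nabla u|^2\le C/a(s)^2$. By Bochner's formula,
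$$2\int\chi b^+|\nabla^2u|^2\le\int\chi b^+\Delta|\nabla u|^2=\int|\nabla u|^2\,d\big(\Delta(\chi b^+)\big)\le \frac C{a(s)}.\qquad\square$$

### 4.2. Thin scales

**Lemma 4.3.** *There is $C_*=C_*(n)$ such that, for all $K,\Lambda\ge2$, some $\varepsilon(n,K,\Lambda)>0$ has the following property. If $x\in S_t$ and $0<w:=d(x,\gamma(t))\le\varepsilon t$, then:*

- (i) *$D(t-\Lambda w)>w/2$;*
- (ii) *$V(y,w/K)\le C_*K^{-2}V(y,w)$ for all $y\in B_{\Lambda w}(\gamma(t))$.*

*Proof.* Suppose not, and take counterexamples with $w_i/t_i\to0$. A subsequence of $(M_i,w_i^{-1}d,\gamma_i(t_i))$ converges, and the rays converge to a line. By (F4), the limit is $(\mathbb R\times Z,(0,z_0))$, and $(r-t_i)/w_i$ converges to the first coordinate. We may assume $x_i\to(0,z_1)$, where $d(z_0,z_1)=1$.

Choose $x_i'\to(-\Lambda-1,z_1)$. Then $r(x_i')\le t_i-\Lambda w_i$ for large $i$, and $d(x'_i,\gamma_i(r(x_i')))/w_i\to1$. So (i) holds for large $i$.

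Every $z\in Z$ is at distance $1/8$ from some $z'\in Z$. For $s<1/8$, the ball $B_s(z)$ lies in the annulus about $z'$ with radii $1/8\pm s$. Bishop–Gromov therefore gives $\mathfrak m_Z(B_s(z))\le Cs\,\mathfrak m_Z(B_{1/2}(z))$. The same bound is trivial for $1/8\le s\le1/2$. Hence, for $y=(\tau,z)$,
$$\mathfrak m(B_{1/K}(y))\le\tfrac2K\,\mathfrak m_Z(B_{1/K}(z))\le CK^{-2}\,\mathfrak m(B_1(y)).$$
By measured convergence, (ii) holds for large $i$ with $C_*=2C$. This is a contradiction. $\square$

### 4.3. The cost of widening

**Proposition 4.4.** *There is $\varepsilon_0(n)\in(0,1/2]$ with the following property. Suppose $0<S<T$ and $D(t)\le\varepsilon_0t$ on $[S,T]$. Put $N=1+\log(a(T)/a(S))$. Then*
$$\log\frac{D(T)}{D(S)}\le C\Big(N+\int_{\{S\le r\le T\}}|\nabla^2u|\Big),\tag{2}$$
*and consequently*
$$\log\frac{D(T)}{D(S)}\le C\Big(N+\sqrt{N\log(T/S)}\Big).\tag{3}$$

We control an averaged distance by the segment inequality. This idea is used for gradient flows by Colding–Naber [CoN] and Kapovitch–Wilking [KW]. Here we apply it to the flux measures of $u$.

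*Proof.* By Lemma 4.1(d), there is $L(n)\ge1$ with $a(t)|\nabla u|\le L$ on $\{r\ge t/2\}$ for every $t$. Set
$$C_0=2n(3L+2),\qquad C_1=C_0+1,\qquad\Lambda=4C_1K^2,$$
where $K(n)\ge2$ is chosen in Step 2. Take $\varepsilon_0\le1/2$ from Lemma 4.3 for these $K$ and $\Lambda$.

Let $J=\lfloor\log_K(D(T)/D(S))\rfloor$ and $t_0=S$. For $1\le j\le J$, let $t_j$ be the first radius at which $D=K^jD(S)$. The maximum defining $D(t_j)$ is attained on $S_{t_j}$, so Lemma 4.3 applies there with $w=D(t_j)$. Part (i) gives $D(t_j-\Lambda D(t_j))>D(t_{j-1})$, and hence
$$t_j-t_{j-1}>\Lambda D(t_j).\tag{4}$$

**Claim.** *If $1\le j\le J-2$ and $a(t_{j+2})\le2a(t_{j-1})$, then $\int_E|\nabla^2u|\ge c$, where $E=\{t_{j-1}\le r\le t_{j+2}\}$.*

Write $A=a(t_{j-1})$, $U=Au$, $U_\pm=Au_\pm$ and $\ell=D(t_j)$. On $E$ we have $|\nabla U|\le L$. A shell of thickness $h$ in $E$ has volume at most $2nAh$.

**Step 1: locating the level sets.** Let $[t,t+h]\subset[t_{j-1},t_{j+2}]$. Test Lemma 4.1(a) with $\zeta=\min\{h,(t+h-r)^+\}$. Cauchy–Schwarz, together with (b) and (c), gives
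$$h^2=\Big(\int_{\{t<r<t+h\}}\langle\nabla u,\nabla r\rangle\Big)^2\le2nAh\,\big(u_+(t+h)-u_-(t)\big).$$
Also, a segment from a point of $S_t$ to $\gamma(t)$ stays in $\{r\ge t/2\}$. Thus
$$U_+(t+h)-U_-(t)\ge\frac h{2n},\qquad|U_\pm(t)-U(\gamma(t))|\le LD(t).\tag{5}$$

Suppose $w\ge\ell$, $[\tau-C_0w,\tau+C_0w]\subset[t_{j-1},t_{j+2}]$ and $D(\tau+C_0w)\le w$. Put $s(\tau)=U(\gamma(\tau))$. By (5),
$$U_-(\tau+C_0w)\ge U_+(\tau+C_0w)-2Lw\ge s(\tau)+\frac{C_0w}{2n}-3Lw=s(\tau)+2w.$$
Similarly, $U_+(\tau-C_0w)\le s(\tau)-2w$. Since $U_\pm$ are monotone,
$$\Sigma_\tau:=\{|U-s(\tau)|\le\ell\}\subset\{|r-\tau|<C_0w\}\subset B_{C_1w}(\gamma(\tau)).$$

Set $\tau_1=t_j-C_0\ell$, $\tau_2=t_{j+1}$ and $\rho=C_1K^2\ell$, so that $\Lambda\ell=4\rho$. By (4), we may take $w=\ell$ at $\tau_1$, and $w=K^2\ell$ at every $\tau\in[\tau_1,\tau_2]$. This gives
$$\Sigma_{\tau_1}\subset B_{C_1\ell}(\gamma(\tau_1)),\qquad\Sigma_\tau\subset B_\rho(\gamma(\tau)),\qquad B_{2\rho}(\gamma(\tau))\subset E.\tag{6}$$

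**Step 2: the mean distance increases.** Fix a smooth function $0\le\eta\le1$, supported in $[-1,1]$, with integral one. For $s$ near one of the values $s(\tau)$, $\tau\in[\tau_1,\tau_2]$, define
$$\eta_s=\frac1{A\ell}\,\eta\Big(\frac{U-s}\ell\Big),\qquad d\mu_s=\eta_s|\nabla U|^2\,d\mathrm{vol},\qquad F(s)=\iint d(x,y)\,d\mu_s(x)\,d\mu_s(y).$$
By Step 1, the function $\zeta=\int_{(U-s)/\ell}^\infty\eta$ is compactly supported and equals $1$ near $o$. Lemma 4.1(a) then shows that $\mu_s$ is a probability measure. By (6), $F(s(\tau_1))\le2C_1\ell$.

For $y\in\Sigma_{\tau_2}$, Lemma 4.3(ii) at $t_{j+1}$ gives
$$V(y,\ell)\le C_*K^{-2}V(y,K\ell)\le4nC_*A\ell/K.$$
Consequently
$$\mu_{s(\tau_2)}\big(B_{8C_1\ell}(y)\big)\le4nC_*L^2(8C_1)^n/K.$$
The constants $C_*,L,C_1$ do not depend on $K$. Fix $K$ so that the right side is at most $1/2$. Then $F(s(\tau_2))\ge4C_1\ell$, so
$$F(s(\tau_2))-F(s(\tau_1))\ge2C_1\ell.\tag{7}$$

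**Step 3: differentiating the mean distance.** Since $U$ is harmonic,
$$\partial_s(\eta_s|\nabla U|^2)=-\operatorname{div}(\eta_s\nabla U).$$
Integrating by parts against the Lipschitz function $d$ gives $F'(s)=\iint\eta_s(x)\eta_s(y)Q(x,y)\,dx\,dy$, where
$$Q(x,y)=|\nabla U(y)|^2\langle\nabla_xd,\nabla U(x)\rangle+|\nabla U(x)|^2\langle\nabla_yd,\nabla U(y)\rangle .$$
For almost every pair $(x,y)$, the function $d$ is smooth and there is a unique unit speed segment $\xi$ from $x$ to $y$. Along it, put $p=\langle\nabla U,\dot\xi\rangle$ and $e=|\nabla U|^2$. Then
$$Q=e(x)\big(p(y)-p(x)\big)-p(x)\big(e(y)-e(x)\big).$$
For $x,y\in\Sigma_\tau$, the segment lies in $E$, so $|Q|\le3L^2\int_\xi|\nabla^2U|$. By (6) and (F2),
$$|F'(s(\tau))|\le\frac{C\rho\cdot A\rho}{(A\ell)^2}\int_{B_{2\rho}(\gamma(\tau))}|\nabla^2U|\le C\int_{B_{2\rho}(\gamma(\tau))}|\nabla^2u| .$$
We have $|s'(\tau)|\le L$. Each point lies in $B_{2\rho}(\gamma(\tau))$ only for a set of $\tau$ of length at most $4\rho$. Integrating in $\tau$ and using (7) gives
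$$2C_1\ell\le C\rho\int_E|\nabla^2u|.$$
Since $\rho/\ell$ depends only on $n$, the Claim follows.

**Step 4: summing.** The intervals $(t_{j-1},t_{j+2})$ cover each point at most three times. So at most $3\log_2(a(T)/a(S))$ indices fail the hypothesis of the Claim. The number of remaining indices is at most $C\int_{\{S\le r\le T\}}|\nabla^2u|$. This bounds $J$ and proves (2).

For (3), divide $[S,T]$ into at most $CN$ intervals $[s,t]$ with $a(t)\le2a(s)$. On the corresponding shells, $b\ge r/2$. By Lemma 4.2,
$$\int_{\{s\le r\le t\}}|\nabla^2u|\le\Big(\frac C{a(s)}\Big)^{1/2}\Big(\int_s^t\frac{V'(\tau)}\tau\,d\tau\Big)^{1/2}\le C\sqrt{\log(t/s)} .$$
Sum over the intervals and apply Cauchy–Schwarz. $\square$

## 5. Proofs of Theorems A and B

We need one thin scale from which to start.

**Lemma 5.1.** *For each $\varepsilon>0$ there is $\delta_*(n,\varepsilon)>0$ with the following property. If $M$ does not split and $\alpha<\delta\le\delta_*$, then some $S>0$ satisfies*
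$$D(S)\le\varepsilon S,\qquad a(t)\le2(t/S)^{7\delta}a(S)\quad\text{for all }t\ge S.$$

*Proof.* Call $R\ge1$ *good* if
$$|\log(a(t)/a(R))|\le7\delta\,|\log(t/R)|\quad\text{for all }t\ge1.$$

There are arbitrarily large good radii. Indeed, $f(\tau)=\log(a(e^\tau)/a(1))$ is continuous and nondecreasing, and $f(\tau)\le\delta\tau$ for all $\tau\ge T$ if $T$ is large. Consider those $\tau_0\in[T,2T]$ such that $|f(\tau)-f(\tau_0)|>7\delta|\tau-\tau_0|$ for some $\tau\in[0,3T]$. By the rising sun lemma, applied on each side, they form a set of measure at most $2f(3T)/(7\delta)<T$. Take any other $\tau_0\in[T,2T]$. For $\tau\ge3T$ we have $f(\tau)-f(\tau_0)\le\delta\tau\le3\delta(\tau-\tau_0)$. So $e^{\tau_0}$ is good.

If $7\delta\le1/2$ and $R$ is good, then
$$I(o,1,R)\le\frac CR\int_1^{2R}\frac{a(R)}{a(s)}\,ds\le\Lambda(n).$$
Also $q(o,R)\to0$ as $R\to\infty$. By Corollary 3.3, for all sufficiently large good $R$, the ball $B_{4R}(o)$ carries no $\varepsilon_1$-splitting function. Here $\varepsilon_1$ depends only on $n$.

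Suppose the lemma fails for manifolds $M_i$ with $\delta_i\to0$. Choose such a good radius $R_i$ in each, and pass to a limit $(Y,y,\mathfrak m)$ of $(M_i,R_i^{-1}d,o_i)$. By (F5), $Y$ does not split. By goodness, $\mathfrak m(B_s(y))\le Cs$ for $s\ge1$.

By (F7), there is $\lambda\ge1$ such that every sphere about $y$ of radius at most $\lambda$ has diameter at most $\varepsilon\lambda/2$. Hence $S=\lambda R_i$ satisfies $D(S)\le\varepsilon S$ for large $i$. For $t\ge S$, goodness gives
$$a(t)/a(S)\le a(t)/a(R_i)\le\lambda^{7\delta_i}(t/S)^{7\delta_i}.$$
Since $\lambda^{7\delta_i}\to1$, both conclusions hold for large $i$. This is a contradiction. $\square$

### Proof of Theorem B

We take $\delta_n<1$. If $M$ splits, then so do all its limits, and its cross-section is compact by (F1). Assume that $M$ does not split.

Write $\lambda=\log(T/S)$. The right side of (3) is at most $\lambda/2+C'N$, with $C'=C'(n)$. Fix $\varepsilon<\varepsilon_0e^{-2C'}$. Require $\delta_n\le\delta_*(n,\varepsilon)$ and $7\delta_nC'\le1/2$. Take $S$ from Lemma 5.1 with $\delta=\delta_n$.

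Suppose $T>S$ is the first radius with $D(T)=\varepsilon_0T$. Then $N\le2+7\delta_n\lambda$, and (3) gives
$$\log(\varepsilon_0/\varepsilon)+\lambda\le\log\frac{D(T)}{D(S)}\le\lambda+2C'.$$
This contradicts the choice of $\varepsilon$. So $D(t)<\varepsilon_0t$ for all $t\ge S$, and (3) holds for every $T>S$. Therefore
$$\limsup_{T\to\infty}\frac{\log D(T)}{\log T}\le C(\alpha+\sqrt\alpha)\le C_n\sqrt\alpha.$$
Decrease $\delta_n$ so that $C_n\sqrt{\delta_n}<1/n$.

Now let $t_i=r(p_i)\to\infty$. By (F6),
$$d(o,p_i)+d(p_i,\gamma(2t_i))-2t_i\le C\big(D(t_i)^n/t_i\big)^{1/(n-1)}\to0.\tag{8}$$
So the broken geodesics from $o$ through $p_i$ to $\gamma(2t_i)$ subconverge to a line in any limit of $(M,p_i)$. By (F4), that limit splits. $\square$

### Proof of Theorem A

The splitting is the case $\alpha=0$ of Theorem B. Assume that $M$ does not split.

**Part 1.** The function $a$ is bounded. For large $S$ we have $\sup a\le2a(S)$, and $b\ge r/2$ on $\{r\ge S\}$. By Lemma 4.2,
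$$\theta(S):=\int_{\{r\ge S\}}r|\nabla^2u|^2$$
is finite, so it tends to $0$ as $S\to\infty$. By (2) and Cauchy–Schwarz,
$$\log D(T)\le\log D(S)+C+C\sqrt{\theta(S)\,(\sup a)\,\log(T/S)}.$$
Divide by $\sqrt{\log T}$, let $T\to\infty$, and then let $S\to\infty$.

**Part 2.** Put $t_i=r(p_i)$. By (8) and (F4), we have the following.

$(*)$ If $1\le\rho_i=o(t_i)$, then $(M,\rho_i^{-1}d,p_i)$ subconverges to a product in which $(r-t_i)/\rho_i$ converges to the $\mathbb R$-coordinate.

Next, $V'(t)\to\mathcal A$. To see this, use the monotonicity of $V'(t)/t^{n-1}$ to compare $V'(t)$ with the difference quotients of $V$ on $[(1-\varepsilon)t,t]$ and $[t,(1+\varepsilon)t]$. Then let $t\to\infty$ and $\varepsilon\to0$. Thus the shells $E_i=\{t_i\le r\le t_i+1\}$ have volume tending to $\mathcal A>0$.

If $\inf_i V(p_i,1)>0$, then volume convergence [CC2] and $(*)$ give $\mathcal H^n((0,1)\times Z)\le\mathcal A$. So $Z$ has finite measure. It is compact because the Calabi–Yau bound holds in $\mathrm{RCD}(0,n-1)$ spaces.

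Conversely, let $Z$ be compact. We claim that $h_i=\max_{S_{t_i}}d(p_i,\cdot)$ is bounded. Define the continuous functions
$$\omega_i(\rho)=\rho^{-1}\max_{d(p_i,y)\le\rho}\big(d(p_i,y)-|r(y)-t_i|\big).$$
In a product whose cross-section has radius $\kappa$ about the base point, the corresponding quantity is $\min\{\kappa/\rho,1\}$. So there is $\rho_0\ge1$ such that $\omega_i$ converges locally uniformly on $[\rho_0,\infty)$ to a function bounded by $1/8$.

Suppose $h_i\to\infty$ along a subsequence. We have $h_i\le 2D(t_i)=o(t_i)$ and $\omega_i(h_i)=1$. Let $\rho_i\in[\rho_0,h_i]$ be the first radius with $\omega_i(\rho_i)=1/4$. Then $\rho_i\to\infty$. The product given by $(*)$ at scale $\rho_i$ has $\kappa=1/4$, so $\omega_i(\rho_i/2)\to1/2$. This contradicts the choice of $\rho_i$ and proves the claim.

Hence the whole shell $E_i$ stays within bounded distance of $p_i$. Since its volume tends to $\mathcal A>0$, (F1) gives $\inf_i V(p_i,1)>0$. Volume convergence then gives $\mathcal H^{n-1}(Z)=\mathcal H^n([0,1]\times Z)=\mathcal A$. $\square$

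## 6. Proof of Theorem C

In this section, $V(x,1)\ge v>0$ for all $x\in M$.

**Lemma 6.1.** *If $\rho_i\ge1$ and $q(x_i,\rho_i)\to0$, then every limit $X$ of $(M,\rho_i^{-1}d,x_i)$ is isometric to $\mathbb R$ or $[0,\infty)$.*

*Proof.* Necessarily $\rho_i\to\infty$. We first show that $X$ does not split off $\mathbb R^2$.

Suppose it does. Work in the rescaled metric for large $i$, and write $W=\operatorname{vol}B_1(x_i)$. Take $\Phi=(h^1,h^2)$ on $B_4(x_i)$ from (F5). Let $G=(\langle\nabla h^k,\nabla h^l\rangle)$, and let $\phi$ be a cutoff for $B_1(x_i)$. The measure $\nu=\Phi_\#(\phi\det G\,d\mathrm{vol})$ on $\mathbb R^2$ has mass at least $W/2$.

The vector fields $X_k=\sum_l(\operatorname{adj}G)_{kl}\nabla h^l$ satisfy $d\Phi(X_k)=(\det G)e_k$. Hence, for $\zeta\in C_c^\infty(\mathbb R^2)$,
$$\Big|\int\partial_k\zeta\,d\nu\Big|=\Big|\int(\zeta\circ\Phi)\operatorname{div}(\phi X_k)\Big|\le C\|\zeta\|_\infty\int_{B_2(x_i)}\big(1+|\nabla^2\Phi|\big)\le CW\|\zeta\|_\infty,$$
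where the last step uses (1). So $\nu$ has a BV density. By the planar Sobolev inequality, that density has $L^2$ norm at most $CW$. Cauchy–Schwarz now shows that $\Phi(B_2(x_i))$ has area at least $c$.

Since $|\nabla\Phi|$ is bounded, a maximal $2/\rho_i$-separated subset of $B_2(x_i)$ has at least $c\rho_i^2$ points. In the original metric, the unit balls about these points are disjoint. Thus $V(x_i,3\rho_i)\ge cv\rho_i^2$, a contradiction.

By a diagonal argument, iterated tangent cones of $X$ are again limits of the kind in the lemma. So none of them splits off $\mathbb R^2$. At an interior point of a geodesic of $X$, every tangent cone has the form $\mathbb R\times Z$. If $Z$ contained a nontrivial geodesic, a further tangent cone would split off $\mathbb R^2$. Hence $Z$ is a point, and (F8) applies. $\square$

Fix a metric for the pointed Gromov–Hausdorff topology. Let $\sigma(x,\rho)$ be the distance from $(M,\rho^{-1}d,x)$ to the closed set of split limit spaces. It is continuous in $\rho$.

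**Lemma 6.2.** *If $R_i\to\infty$, $\sigma(x_i,R_i)\to0$ and $q(x_i,R_i)\log R_i$ is bounded, then $\sigma(x_i,1)\to0$.*

*Proof.* There is $\varepsilon_2>0$ such that, for all $x$ and all $s\ge1$,
$$\sigma(x,s)\le\varepsilon_2\quad\Longrightarrow\quad q(x,s)\ge\min\{\varepsilon_2,\tfrac43q(x,2s)\}.\tag{9}$$
Otherwise there is a sequence with $\sigma\to0$, $q\to0$ and $V(x,2s)>3V(x,s)$. Its limit splits, so by Lemma 6.1 and (F4) it is $\mathbb R$ with a multiple of Lebesgue measure. The volume ratios then tend to $2$, a contradiction.

Suppose $\sigma(x_i,1)>\varepsilon$ along a subsequence, where $0<\varepsilon\le\varepsilon_2$. Let $\rho_i\in[1,R_i]$ be the largest radius with $\sigma(x_i,\rho_i)=\varepsilon$. Iterating (9) gives
$$q(x_i,2^{-k}R_i)\ge\min\{\varepsilon_2,(4/3)^kq(x_i,R_i)\}\quad\text{whenever }2^{-k}R_i\ge\rho_i.$$
By doubling,
$$I(x_i,\rho_i,R_i)\le C\sum_{0\le k\le\log_2R_i}\Big(\frac{q(x_i,R_i)}{\varepsilon_2}+(3/4)^k\Big),$$
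which is bounded. Corollary 3.2 gives $\sigma(x_i,\rho_i)\to0$, a contradiction. $\square$

*Proof of Theorem C.* As before, we may assume that $M$ does not split. By Lemma 6.1, every asymptotic cone $(Y,y)$ is a line or a half-line.

If $y$ were not an endpoint, blowing up at $y$ would give $R_i\to\infty$ with $\sigma(o,R_i)\to0$. Lemma 6.2 would then give $\sigma(o,1)=0$, so $M$ would split. Hence every asymptotic cone is $([0,\infty),0)$, and $\operatorname{diam}S_t=o(t)$.

If $t_i=r(p_i)\to\infty$, then $(M,t_i^{-1}d,p_i)\to([0,\infty),1)$. Put $R_i=\eta_it_i$, where $\eta_i\to0$ sufficiently slowly. Then $R_i\to\infty$, $\sigma(p_i,R_i)\to0$, and
$$q(p_i,R_i)\log R_i\le\eta_i^{-2}\,\frac{V(2t_i)\log t_i}{t_i^2}\to0 .$$
Lemma 6.2 gives $\sigma(p_i,1)\to0$. $\square$

## 7. Examples: proof of Theorem D

Constants may now depend on the example. It suffices to treat the lowest dimension in each case, since we can take products with flat tori.

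### 7.1. Doubly warped ends

As in Sormani's examples [So1], we stretch some directions and shrink others. In this subsection, $r$ denotes the warping coordinate.

**Lemma 7.1.** *Let $k\ge2$. Let $\Phi>0$ and $\beta$ be smooth on $[1,\infty)$, with $\Phi'(1)>0$ and*
$$\Phi''+\beta'^2\Phi\le0,\qquad\Phi e^{|\beta|}\le Cr,\qquad\frac{r|\Phi'|+r^2|\Phi''|}\Phi+r|\beta'|+r^2|\beta''|\le C.$$
*For small $\eta>0$, the metric*
$$dr^2+f^2g_{S^k}+h^2g_{S^k},\qquad f=\eta\Phi e^\beta,\quad h=\eta\Phi e^{-\beta},\quad r\ge2,$$
*extends to a complete doubly warped metric on $\mathbb R^{k+1}\times S^k$ with $\mathrm{Ric}\ge0$. For $r\ge2$, the radial Ricci eigenvalue is $-2k(\Phi''/\Phi+\beta'^2)$, and the other eigenvalues are at least $r^{-2}$.*

*Proof.* We first modify the data near $r=1$. Subtract from $\Phi$ a nonnegative, convex, $C^1$-small function that is supported near $1$ and has very large second derivative at $1$. This preserves $\Phi''+\beta'^2\Phi\le0$. It also ensures that, near $1$,
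$$\Phi''/\Phi+\max\{\beta'^2,(\Phi'/\Phi)^2\}<0.$$
Within that neighbourhood, interpolate $\beta'$ to $\Phi'/\Phi$, leaving $\beta$ unchanged further out. Now $h$ is constant near $1$, while $f'>0$ and $f''<0$ there.

The radial eigenvalue is $-k(f''/f+h''/h)=-2k(\Phi''/\Phi+\beta'^2)\ge0$. The eigenvalue on the first sphere is
$$(k-1)\frac{1-f'^2}{f^2}-\frac{f''}f-k\frac{f'h'}{fh}\ge\frac{c\eta^{-2}-C}{r^2},$$
and the same bound holds on the second sphere. Take $\eta$ so small that both are at least $r^{-2}$ and $f'(1)<1$.

Extend $h$ to the left as a constant. Extend $f$ smoothly and concavely to an interval $[r_0,1]$, with $f=r-r_0$ near $r_0$. The added piece is a product of two nonnegatively curved manifolds. $\square$

Take $o$ on $\{r=r_0\}$. Consider two points at level $r$ whose first spherical coordinates are antipodal and whose second spherical coordinates equal that of $o$. Both lie in $S_{r-r_0}$. A path between them either leaves the levels $[r/2,2r]$ or has length at least $cf(r)$. Since $f\le Cr$, for large $r$ we get
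$$\operatorname{diam}S_{r-r_0}\ge cf(r).\tag{10}$$

**Proof of D(1).** Let $k=2$. Fix a smooth $\chi\ge0$, supported in $(1/2,1)$, with integral one. Choose $\tau_j\ge16^j$ with $\tau_{j+1}\ge2\tau_j$ and $\omega\le4^{-j}$ on $[e^{\tau_j}/2,\infty)$. Set
$$\kappa(\tau)=c_0\sum_{j\ge1}2^{-j}\tau_j^{-1/2}\chi(\tau/\tau_j),\qquad\beta(r)=\int_0^{\log r}\kappa .$$
Choose $c_0>0$ so that $\int_1^\infty r\beta'^2\,dr=\int\kappa^2\le1/4$. By the contraction principle,
$$\Phi(r)=1-\int_r^\infty(s-r)\beta'(s)^2\Phi(s)\,ds$$
has a solution with $3/4\le\Phi\le1$. It satisfies $0<r\Phi'\le1/4$ and $\Phi''=-\beta'^2\Phi$. Also $0\le\beta\le\frac12\sqrt{\log r}$, and $\kappa,\kappa'$ are bounded. So Lemma 7.1 applies.

The volume density $\eta^4\Phi^4$ is bounded, so the volume growth is linear. Since $\beta(e^{\tau_j})\ge c_02^{-j}\sqrt{\tau_j}$, (10) gives the diameter bound at $t=e^{\tau_j}-r_0$ for large $j$. The manifold has one end and subquadratic volume growth, so it does not split. $\square$

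**Proof of D(2).** Apply Lemma 7.1 with
$$k=2,\qquad\Phi=r^{\alpha/4},\qquad\beta=\sqrt{\tfrac\alpha4\big(1-\tfrac\alpha4\big)}\,\log r.$$
The volume density is $\eta^4r^\alpha$, and (10) gives the diameter bound. The manifold does not split, for the same reason as in D(1). $\square$

### 7.2. Limits without lines

The next construction combines a conformal change with a warping so that their Hessian terms cancel. This cancellation is familiar from time changes of weighted manifolds [HS]. Small sphere fibres are used for a similar purpose in [HNW].

**Proposition 7.2.** *Let $N^m$, $m\ge3$, be complete with $\mathrm{Ric}\ge0$, and with $\mathrm{Ric}\ge cr^{-2}$ outside a compact set. Suppose $t_j=r(p_j)\to\infty$ and*
$$V(p_j,s)\ge cV(p_j,1)\min\{s^3,t_js\}\qquad(1\le s\le t_j).\tag{11}$$
*Then $N\times S^2$ has a metric with $\mathrm{Ric}\ge0$ that is bi-Lipschitz to the product metric and has a limit at infinity that does not split.*

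*Proof.* Put $v_j=V(p_j,1)\int_1^{t_j^2}H_s(p_j,\cdot)\,ds$. By (F3) and (11),
$$v_j+|\nabla v_j|\le C\int_1^{t_j^2}\big(s^{-3/2}+t_j^{-1}s^{-1/2}\big)\,ds\le C.$$
Outside $B_{t_j/8}(p_j)$, (F1) and (F3) give
$$|\nabla v_j|\le C\,\frac{V(p_j,1)}{V(p_j,t_j)}\int_0^{t_j^2}s^{-1/2}\Big(\frac{t_j}{\sqrt s}\Big)^me^{-t_j^2/(Cs)}\,ds\le \frac C{t_j} .$$
Moreover, $\Delta v_j=V(p_j,1)(H_{t_j^2}-H_1)(p_j,\cdot)$. Hence $-C\le\Delta v_j\le Ct_j^{-2}$ everywhere, and $\Delta v_j\le-c$ on $B_1(p_j)$ for large $j$.

Let $\phi_j$ be a cutoff for $B_{t_j/8}(p_j)$. Pass to a subsequence so that all $t_j$ are large and the supports are disjoint. For small $\varepsilon>0$, set $w=1+\varepsilon\sum_j\phi_jv_j$. Then:

- $w\ge1$, and $w$, $|\nabla w|$ and $|\Delta w|$ are bounded;
- $\Delta w\le C\varepsilon t_j^{-2}$ on the support of $\phi_j$;
- $\Delta w\le-c\varepsilon$ on $B_1(p_j)$.

Define
$$\lambda=\frac{m(m-2)}2,\qquad\psi=\frac{\log w}\lambda,\qquad\hat g=e^{2\psi}g_N,\qquad h=\eta e^{-(m-2)\psi/2},\qquad g=\hat g+h^2g_{S^2}.$$
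The conformal change formulas give
$$\mathrm{Ric}_{\hat g}=\mathrm{Ric}_N-(m-2)(\nabla^2\psi-d\psi^2)-\big(\Delta\psi+(m-2)|\nabla\psi|^2\big)g_N,$$
$$-\frac2h\hat\nabla^2h=(m-2)\Big(\nabla^2\psi-\frac{m+2}2\,d\psi^2+|\nabla\psi|^2g_N\Big).$$
Their sum is the restriction of $\mathrm{Ric}_g$ to $TN$:
$$\mathrm{Ric}_g|_{TN}=\mathrm{Ric}_N-(\Delta\psi)g_N-\lambda\,d\psi^2\ \ge\ \mathrm{Ric}_N-\frac{\Delta w}{\lambda w}\,g_N .$$
For small $\varepsilon$, this is nonnegative everywhere and uniformly positive over the balls $B_1(p_j)$. The mixed terms vanish. The eigenvalue on $S^2$ is
$$h^{-2}-\frac{\hat\Delta h}h-\frac{|\hat\nabla h|^2}{h^2}\ge\eta^{-2}-C,$$
which is at least $1$ for small $\eta$.

Thus $\mathrm{Ric}_g\ge0$ everywhere. For fixed $z\in S^2$, we have $\mathrm{Ric}_g\ge c'>0$ on the unit balls about $(p_j,z)$, uniformly in $j$. By (1), the concentric balls of radius $2$ cannot carry $o(1)$-splitting functions. By (F5), no limit along these points splits. $\square$

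**Proof of D(3).** Take the paraboloid $N^3=\{(x,|x|^2/2):x\in\mathbb R^3\}$. Its principal curvatures are $(1+|x|^2)^{-3/2}$ and, twice, $(1+|x|^2)^{-1/2}$. Hence $\mathrm{Ric}\ge2(1+|x|^2)^{-2}\asymp r^{-2}$ at infinity.

The region $\{t/2\le r\le2t\}$ is uniformly bi-Lipschitz to a cylinder over a round $2$-sphere of radius $\sqrt t$. So $N$ is noncollapsed, has quadratic volume growth, and satisfies (11). Apply Proposition 7.2. $\square$

**Proof of D(4).** Take $N^{2k+1}$ from Lemma 7.1, with
$$\Phi=r^{1/k^2},\qquad\beta=\frac{k-1}{k^2}\log r.$$
Then $-r^2(\Phi''/\Phi+\beta'^2)=(2k-2)/k^4>0$, so $\mathrm{Ric}\ge cr^{-2}$ at infinity. The two spheres have radii $\eta r^{1/k}$ and $\eta r^{-(k-2)/k^2}$. Hence $V(t)\asymp t^{1+2/k}$. For $r(p)=t$ and $1\le s\le t$,
$$V(p,s)/V(p,1)\asymp\min\{s^{k+1},ts\}.$$
So (11) holds, and Proposition 7.2 gives the example in dimension $2k+3$. $\square$

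## References

- [AG] U. Abresch, D. Gromoll, *On complete manifolds with nonnegative Ricci curvature*, J. Amer. Math. Soc. 3 (1990).
- [CC1] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).
- [CC2] J. Cheeger, T. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997).
- [CN] J. Cheeger, A. Naber, *Regularity of Einstein manifolds and the codimension 4 conjecture*, Ann. of Math. 182 (2015).
- [CoN] T. Colding, A. Naber, *Sharp Hölder continuity of tangent cones for spaces with a lower Ricci curvature bound and applications*, Ann. of Math. 176 (2012).
- [G] N. Gigli, *The splitting theorem in non-smooth context*, arXiv:1302.5555.
- [H] X.-T. Huang, *An almost rigidity theorem and its applications to noncompact RCD(0,N) spaces with linear volume growth*, arXiv:1710.05830.
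- [HH] H. Huang, X.-T. Huang, *Splitting and slow volume growth for open manifolds with nonnegative Ricci curvature*, arXiv:2510.22708.
- [HNW] E. Hupp, A. Naber, K.-H. Wang, *Lower Ricci curvature and nonexistence of manifold structure*, Geom. Topol. 29 (2025).
- [HS] B.-X. Han, K.-T. Sturm, *Curvature-dimension conditions under time change*, Ann. Mat. Pura Appl. 201 (2022).
- [KL] Y. Kitabeppu, S. Lakzian, *Characterization of low dimensional RCD\*(K,N) spaces*, Anal. Geom. Metr. Spaces 4 (2016).
- [KW] V. Kapovitch, B. Wilking, *Structure of fundamental groups of manifolds with Ricci curvature bounded below*, arXiv:1105.5955.
- [LS] P. Li, R. Schoen, *$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds*, Acta Math. 153 (1984).
- [LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).
- [NPZ1] D. Navarro, J. Pan, X. Zhu, *On the topology of manifolds with nonnegative Ricci curvature and linear volume growth*, arXiv:2410.15488.
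- [NPZ2] D. Navarro, J. Pan, X. Zhu, *Complete manifolds with nonnegative Ricci curvature and slow relative volume growth*, arXiv:2604.14537.
- [So1] C. Sormani, *Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth*, J. Differential Geom. 48 (1998).
- [So2] C. Sormani, *The almost rigidity of manifolds with lower bounds on Ricci curvature and minimal volume growth*, Comm. Anal. Geom. 8 (2000).
- [So3] C. Sormani, *Nonnegative Ricci curvature, small linear diameter growth and finite generation of fundamental groups*, J. Differential Geom. 54 (2000).
- [YZ] Z. Yan, X. Zhu, *Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear volume growth*, arXiv:2510.00420; see also Part II, arXiv:2601.01623.
- [Z] X. Zhu, *On the geometry at infinity of manifolds with linear volume growth and nonnegative Ricci curvature*, arXiv:2310.00640.
- [ZZ] J. Zhou, J. Zhu, *Optimal volume bound and volume growth for Ricci-nonnegative manifolds with positive bi-Ricci curvature*, arXiv:2406.18343.
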